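# Rauzy's conjecture on the recurrence function, and the bottom of the recurrence spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(n)$ be the recurrence function of an infinite word that is not eventually periodic. We prove Rauzy's conjecture (1982–83) that $\limsup R(n)/n\ge(5+\sqrt5)/2$, the value for the Fibonacci word. More precisely, we show that $\limsup R(n)/n<(7+\sqrt5)/2$ forces the word to be quasi-Sturmian, and that this constant is optimal. This determines the set of recurrence quotients of all words up to its first accumulation point. We also extend Hurwitz's theorem, with the constant $\sqrt5$, to factor frequencies in arbitrary infinite minimal subshifts.

## 1. Introduction

Let $x$ be an infinite word on a finite alphabet, and let $p(n)$ be its number of factors of length $n$. The word is *aperiodic* if it is not eventually periodic. It is *Sturmian* if $p(n)=n+1$ for all $n$, and *quasi-Sturmian* if $p(n)-n$ is eventually constant.

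The *recurrence function* $R(n)$ of Morse and Hedlund [12] is the least $N\le\infty$ such that every factor of length $N$ contains every factor of length $n$. The *recurrence quotient* is
$$\rho(x)=\limsup_{n\to\infty}R(n)/n .$$
We write $\varphi=(1+\sqrt5)/2$.

### Previous results

For a Sturmian word $y$ of slope $[0;d_1,d_2,\dots]$, the computation of $R(n)$ in [13] gives (see [6, Corollary 1])
$$\rho(y)=2+\limsup_{k\to\infty}\,[d_k;d_{k-1},\dots,d_1].\tag{1}$$
The least Sturmian value is therefore $2+\varphi=(5+\sqrt5)/2$, attained by the Fibonacci word. Rauzy [15] conjectured that $\rho(x)\ge2+\varphi$ for every aperiodic word; see also [1]. The best general bound known to me is Cassaigne's $\rho(x)\ge3$; see the surveys [7, 8].

Cassaigne [6] also showed that the set of Sturmian values begins with an explicit increasing sequence
$$\frac{5+\sqrt5}{2}=3.618\ldots,\qquad 3+\sqrt2=4.414\ldots,\qquad 3+\frac{\sqrt{10}}2=4.581\ldots,\qquad\dots\tag{2}$$
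which converges to its least accumulation point $4.585\ldots$. He asked what happens for general words [14, Question 2.1.97.2].

Fischler [10] solved the analogous problem for the density of palindromic prefixes. There the Fibonacci word is extremal among all aperiodic words, and below an optimal threshold only Sturmian values occur. We prove both statements for the recurrence quotient itself.

### New results

**Theorem A.** *Let $x$ be aperiodic, with $\rho(x)<3+\varphi=4.618\ldots$. Then $x$ is quasi-Sturmian, and $\rho(x)=\rho(y)$ for a Sturmian word $y$ derived from $x$ as in Lemma 3. The constant is optimal: some aperiodic word with $\rho=3+\varphi$ is not quasi-Sturmian.*

Together with (1) and (2), this gives the following.

**Corollary B.**

1. *Rauzy's conjecture holds: $\rho(x)\ge(5+\sqrt5)/2$ for every aperiodic word $x$. Equality holds exactly when $x$ is uniformly recurrent and quasi-Sturmian, and its derived Sturmian word has $d_k=1$ for all large $k$.*
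2. *Below $3+\varphi$, aperiodic words and Sturmian words have the same set of recurrence quotients. In particular, the smallest recurrence quotients of aperiodic words are the numbers (2).*

The method also applies to frequencies. Let $\mu$ be an invariant probability measure on a minimal subshift. Let $e_n$ be the least measure of a cylinder defined by a factor of length $n$, as in Boshernitzan's criterion [3], and put
$$\mathcal B=\limsup_{n\to\infty}\frac1{ne_n}.$$
For a Sturmian subshift, $\mathcal B$ is the Lagrange constant of the slope [9, Theorem 2.1]. By the classical theorem of Hurwitz, it is then either $\sqrt5$ or at least $\sqrt8$. Sharp lower bounds for $\mathcal B$ were known for special families, namely three-letter Arnoux–Rauzy systems and interval exchanges [9, 4].

**Theorem C.** *For every infinite minimal subshift and every invariant probability measure, $\mathcal B\ge\sqrt5$. If $\mathcal B<7/3$, then the subshift is quasi-Sturmian and $\mathcal B=\sqrt5$.*

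The constant $7/3$ is not claimed to be optimal.

### Method

An entropy inequality (§3) shows that small recurrence forces low complexity. We then examine a Rauzy graph at an order $n$ where $p(n)/n$ is almost minimal (§4). At such an order, return times are bounded both above and below in terms of the size of the graph. These bounds exclude every word that is not quasi-Sturmian (§§5–6). Optimality is proved in §7, and Theorem C in §8.

The use of Rauzy graphs and their evolution is classical [15, 2, 16]. The entropy inequality is a symbolic counterpart of the theorem of de Bruijn and Erdős [5] on the smallest gap of a sequence on the circle, and has the same constant $\log4$. For the standard idea of bounding $R$ from below by periodic factors, see [11].

## 2. Preliminaries

A word with $\rho<\infty$ is uniformly recurrent, and $p$ and $R$ depend only on its set of factors. So from now on, $x$ is a two-sided, uniformly recurrent, non-periodic word.

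A *gap* of a factor $v$ is the distance between the starting positions of two consecutive occurrences of $v$. Let $r(v)$ be the largest gap. Then
$$R(m)=m-1+\max_{|v|=m}r(v),\qquad \rho(x)=1+\limsup_{|v|\to\infty}\frac{r(v)}{|v|}.\tag{3}$$

The *Rauzy graph* $G_n$ has the factors of length $n$ as vertices. Each factor of length $n+1$ is an edge from its prefix to its suffix. The word $x$ traces a two-sided walk which uses every edge with bounded gaps, so $G_n$ is strongly connected. Paths may repeat edges, and a path *occurs* if it occurs in this walk. A path with $t$ edges spells a word of length $n+t$.

A vertex is *right special* if its out-degree is at least 2, and *left special* if its in-degree is at least 2. We have
$$s(n):=p(n+1)-p(n)=\sum_v(\deg^+v-1)=\sum_v(\deg^-v-1)\ge1 .$$

Call $G_n$ an *eight* if it consists of two cycles $A,B$, its *loops*, with exactly one common vertex. Equivalently, $s(n)=1$ and the right special vertex is also left special. The lengths $a,b$ of the loops satisfy
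$$a+b=p(n+1)\ge n+2.$$

In an eight, the walk is a concatenation of loops. This defines the *derived word* $y$ on $\{A,B\}$, which is again uniformly recurrent and non-periodic. The *weight* $\|v\|$ of a factor $v$ of $y$ is its length as a path. Gaps in $y$ are measured by weight unless otherwise stated. A *run* is a maximal stretch of equal letters.

Each edge lies in only one loop. This gives two facts, in which occurrences are compared up to a fixed shift.

- **(D1)** A nonempty path has the same occurrences as the word on $\{A,B\}$ formed by the successive loops whose edges it uses.
- **(D2)** If $X,Y$ are letters, a factor $XvY$ of $y$ has the same occurrences as a factor of $x$ of length $n+2+\|v\|\le a+b+\|v\|$. This factor is spelled by the last edge of $X$, then $v$, then the first edge of $Y$.

An eight is *strong* if both $AA$ and $BB$ occur in $y$.

**Lemma 1.** *If $s(n)=1<s(n+1)$, then $G_n$ is a strong eight.*

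*Proof.* Let $w$ be the right special factor of length $n$. Every right special factor of length $n+1$ ends with $w$ and has exactly two right extensions. So there are at least two such factors. Hence $w$ is left special, and each edge entering $w$ can be followed by each edge leaving it. ∎

**Lemma 2.** *Let $G_n$ be an eight, and let $i,j\ge1$ satisfy $ia>(j-1)b$. Suppose every $B$-run of $y$ has length $j$, and every $A$-run has length at least $i$. Then $s(n+t)=1$ for $(j-1)b<t\le ia$, and $G_{n+ia}$ is an eight. Its loops have lengths $ia+jb$ and $a$. Its derived word is obtained by cutting $y$ into pieces $A^iB^j$ and $A$.*

*Proof.* Let $(j-1)b<t\le ia$. A right special factor of length $n+t$ is spelled by a path with $t$ edges which can be followed by either loop.

If the last edge of the path lay in $B$, then, since $t>(j-1)b$, the path would show whether the current $B$-run is complete. The next loop would then be forced. So the last edge lies in $A$. Since $B$ can follow, the path is a suffix of $A^i$. Thus $s(n+t)=1$.

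For $t=ia$, the right special factor is spelled by $A^i$. By the mirror argument, so is the left special factor. Hence $G_{n+ia}$ is an eight. Cutting $y$ at the start of each occurrence of $A^i$ gives the stated pieces. ∎

The next lemma rests on the classical description of quasi-Sturmian words.

**Lemma 3.** *If $x$ is quasi-Sturmian, then some $G_n$ is an eight with a Sturmian derived word $y$. For any such $y$, we have $\rho(x)=\rho(y)$ and $\mathcal B(x)=\mathcal B(y)$.*

*Proof.* Suppose $s(m)=1$ for all $m\ge m_0$. In $G_{m_0}$, the shortest path from the left special vertex to the right special vertex spells a factor which is special on both sides. If $n\ge m_0$ is the length of this factor, then $G_n$ is an eight.

Suppose its derived word $y$ had two right special factors of equal length. Then $Av$ and $Bv$ would both be right special for some $v$. This would give two right special factors of $x$ of length $n+1+\|v\|$, which is impossible. So $y$ is Sturmian.

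Sturmian words are balanced and have uniform factor frequencies. In particular, there is $\lambda>0$ with $\|v\|=\lambda|v|+O(1)$ for all factors $v$ of $y$. Now use (D1) and (D2), measuring lengths and gaps in $y$ by letters. On passing from $y$ to $x$, lengths and gaps are multiplied by $\lambda$ up to $O(1)$, and frequencies are divided by $\lambda$. Both equalities follow. ∎

## 3. The entropy inequality

Put
$$\sigma=\liminf_{n\to\infty}p(n)/n\ge1.$$
Let $\mu$ be an invariant probability measure on the subshift generated by $x$. Write $\mu(v)$ for the measure of the cylinder of $v$.

**Proposition 4.** *If $\mu(v)\ge1/(c|v|)$ for all sufficiently long factors $v$, then $\sigma\le c/\log4$.*

*Proof.* Let $H_n=-\sum_{|v|=n}\mu(v)\log\mu(v)$. For large $n$ we have $p(n)\le cn$, so $H_n\le\log(cn)$.

Suppose $v$ has $d$ right extensions, with measures $t_1,\dots,t_d$. Its contribution to $H_{n+1}-H_n$ is
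$$F(t_1,\dots,t_d)=\sum_i t_i\log\frac{T}{t_i},\qquad T=\sum_i t_i .$$
We have $\partial F/\partial t_i=\log(T/t_i)\ge0$. So if all $t_i\ge e$, then
$$F\ge e\,d\log d\ge e\,(d-1)\log4 .$$
The last inequality is an equality for $d=1,2$, and follows from convexity for $d\ge3$. Summing over $v$ gives, for large $n$,
$$H_{n+1}-H_n\ge\frac{\log4}{c}\cdot\frac{s(n)}{n+1}.$$
By partial summation,
$$\sum_{n=0}^{N-1}\frac{s(n)}{n+1}=\frac{p(N)}N-1+\sum_{n=1}^{N-1}\frac{p(n)}{n(n+1)}\ge(\sigma-o(1))\log N .$$
Comparing with $H_N\le\log(cN)$ proves the proposition. ∎

## 4. Choice of a Rauzy graph

In §§4–6 we assume that $\rho=\rho(x)<3+\varphi$ and that $x$ is not quasi-Sturmian, and we derive a contradiction.

Fix $c$ with $\rho-1<c<2+\varphi$. By (3), for all large $|v|$ and $m$,
$$r(v)\le c|v|,\qquad R(m)\le(c+1)m-1.\tag{4}$$
Any $r(v)$ consecutive translates of the cylinder of $v$ cover the subshift, so $\mu(v)\ge1/r(v)$. Proposition 4 therefore gives
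$$\sigma\le c/\log4<3 .$$

A word with period $q$ has at most $q$ distinct factors of any given length. Hence:
$$\text{if a factor of length }L\text{ has period }q\text{ and }p(m)>q,\text{ then }L<R(m).\tag{5}$$
Apply this with the least $m$ such that $p(m)>q$. As $L\to\infty$, both $m$ and $q$ tend to infinity, and $m\le(1+o(1))q/\sigma$. Thus $\sigma L\le(\rho+o(1))q$.

Fix $\theta$ such that
$$\sigma<\theta<\lfloor\sigma\rfloor+1,\qquad \theta\rho<\sigma(c+1).$$
Then every sufficiently long factor, of length $L$ and period $q$, satisfies
$$\theta L\le(c+1)q.\tag{6}$$

**Lemma 5.** *There are arbitrarily large $n$ with $p(n+1)\le\theta n$ such that one of the following holds:*

- **(I)** *$s(n)=2$ and $\sigma\ge2$;*
- **(II)** *$G_n$ is a strong eight.*

*Proof.* The sequence $g(n)=p(n)-\theta n$ is unbounded below. So $g(n+1)<\min(g(n),-\theta)$ for infinitely many $n$. For these $n$ we have $p(n+1)\le\theta n$ and $s(n)<\theta$. Hence $s(n)\le\lfloor\sigma\rfloor\le2$, and if $s(n)=2$ we are in case (I).

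If $s(n)=1$, replace $n$ by $n+1$ for as long as $s(n+1)=1$. This preserves $p(n+1)\le\theta n$. The process stops because $x$ is not quasi-Sturmian, and Lemma 1 then gives (II). ∎

Fix such an $n$, sufficiently large, and let $E=p(n+1)$ be the number of edges of $G_n$. Suppose a path with $t\ge0$ edges occurs twice, at distance $q>0$. Then $x$ has a factor of length $n+t+q$ and period $q$. By (6) and $E\le\theta n$,
$$E+\theta(t+q)\le(c+1)q.\tag{7}$$

## 5. Case (I) is impossible

In this section we divide all lengths by $E$, so that $G_n$ has total length 1. We have $\theta>2$, $c<11/3$ and $E\ge(2-o(1))n$. For large $n$, (7) and (4) therefore give two bounds.

- **(L)** Two occurrences of a path of length $t$ are at least $\frac38(1+2t)$ apart.
- **(U)** If an occurring path has length at most $t$ plus two edges, its gaps are at most $\frac{11}6(1+2t)$.

Let $W$ be a nonempty closed path, and let $Z$ be its suffix of length $u\ge0$. Applying (L) to $ZW$ shows:
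$$\text{if }ZWW\text{ occurs, then }|W|\ge\tfrac32(1+2u).\tag{8}$$

Since $s(n)=2$, there is either one right special vertex, of out-degree 3, or there are two, each of out-degree 2. An *arc* is a nonempty path from a right special vertex to the next right special vertex reached. The arcs cover all edges. The first edge of an arc lies in no other arc, and two arcs that share an edge coincide from that edge on. If there are two right special vertices, then at least one arc leads from each to the other.

### 5.1. Two right special vertices, each with a closed arc

Call the vertices $P,Q$, and their closed arcs $C_1,C_2$. Let $X$ be the arc from $P$ to $Q$, and $Y$ the arc from $Q$ to $P$. Let $u_1$ be the length of the longest common suffix of $C_1$ and $Y$. Define $u_2$ likewise for $C_2$ and $X$. Counting edges gives
$$|C_1|+|C_2|+|XY|=1+u_1+u_2.\tag{9}$$

The common suffix of $C_1$ and $Y$ precedes every visit to $P$, and similarly at $Q$. So (L) gives $|C_i|\ge\frac38(1+2u_i)$ for $i=1,2$.

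By (U) applied to first edges, every arc has gaps at most $11/6$. By (8), every occurring square has length at least 3, so it cannot omit an arc. Hence the walk has the form
$$\cdots C_1^{i}XC_2^{j}Y\,C_1^{i'}XC_2^{j'}Y\cdots$$
with all exponents in $\{0,1\}$.

The walk is not periodic, so some exponent is 0. By symmetry, we may assume that $XC_2^jYXC_2^{j'}Y$ occurs. It omits $C_1$, so it is not a square, and $j\ne j'$. Therefore $XYX$ or $YXY$ occurs.

In the first case, a path of length $u_1+|X|$ occurs twice at distance $|XY|$. In the second case, a path of length $u_2+|Y|$ does. Both lengths are at least $u_1+u_2$, so $|XY|\ge\frac38(1+2u_1+2u_2)$.

Adding the three lower bounds shows that the left side of (9) is at least $\frac98+\frac32(u_1+u_2)$. This is a contradiction.

### 5.2. The other graphs: reduction to three circuits

We claim that in every other case the walk is a concatenation of two or three closed paths at one vertex, called *circuits*, with the following properties. Let $u$ be the length of the longest suffix common to all the circuits, and put $h=1+2u$.

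- **(a)** Every circuit occurs, with gaps at most $\frac{11}6h$.
- **(b)** Suppose there are three circuits, of total length $\Sigma$. Let $\alpha$ be the greatest length of a common prefix of two of them. Let $u+\beta$ be the greatest length of a common suffix of two of them. Then $\Sigma\le h+\alpha+\beta$.

*Suppose first that some right special vertex $P$ has a closed arc.* Either $P$ is the only right special vertex, or both arcs from the other one lead to $P$. In both cases the graph has exactly three first-return paths at $P$, and none of them repeats an edge. We take these as the circuits. Each has an edge used by no other, so (U) gives (a).

An edge shared by two circuits lies in their common prefix or in their common suffix. Otherwise, switching between them at that edge would produce four distinct first-return paths. The edge set of the graph is therefore obtained from disjoint copies of the circuits by identifying common prefixes and common suffixes. The prefix identifications save length at most $\alpha$, and the suffix identifications save at most $2u+\beta$. Thus $1\ge\Sigma-\alpha-2u-\beta$, which is (b).

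*Now suppose there is no closed arc.* There are then two arcs $X_1,X_2$ from $P$ to $Q$, and two arcs $Y_1,Y_2$ from $Q$ to $P$. Let $u_1$ and $u_2$ be the lengths of the longest common suffixes of these two pairs. By symmetry, assume $u_1\le u_2$. Counting edges gives
$$|X_1|+|X_2|+|Y_1|+|Y_2|=1+u_1+u_2 .$$

Take as circuits those paths $X_iY_j$ that occur. Both $Y_1$ and $Y_2$ are used, so $u=u_2$. Each circuit is identified by the common suffix of $X_1,X_2$ together with one edge on either side. By (U), its gaps are at most $\frac{11}6(1+2u_1)$. This gives (a).

Suppose all four circuits occur. Starting from a visit to $P$, consider the circuit whose next occurrence comes last. It has a gap containing all four circuits. This gap has length at least $2(1+u_1+u_2)\ge2(1+2u_1)$, which is too large. So at most three circuits occur.

If there are three, label them $X_1Y_1$, $X_1Y_2$, $X_2Y_2$. Then $\alpha=|X_1|$ and $u+\beta=u_1+|Y_2|$. Hence
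$$\Sigma=1+u_1+u_2+|X_1|+|Y_2|=h+\alpha+\beta .$$
This proves the claim.

### 5.3. The contradiction

Regard the walk as a word whose letters are the circuits. By (8), any square in this word has length at least $3h$. By (a), **no square omits a circuit**.

If there were only two circuits, they would alternate, and the walk would be periodic. So there are three, of lengths $\ell_1,\ell_2,\ell_3$, and no factor $ii$ or $ijij$ occurs.

Any two distinct circuits $i,j$ are adjacent somewhere, in some order. Otherwise every second letter would be the third circuit $k$, and the word would have period $kikj$.

Write $\operatorname{pre}$ and $\operatorname{suf}$ for the lengths of the longest common prefix and suffix. Suppose $ijk$ occurs, where $i=k$ is allowed. The same path, of length $\operatorname{suf}(i,j)+\operatorname{pre}(j,k)$, then occurs at both ends of $j$. By (L),
$$\ell_j\ge\tfrac38\bigl(1+2\operatorname{suf}(i,j)+2\operatorname{pre}(j,k)\bigr)\ge\tfrac38h.\tag{10}$$

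We claim that
$$\Sigma\ge\tfrac38(3h+2\alpha+2\beta).\tag{11}$$
Choose occurring pairs $jk$ and $ij'$ with $\operatorname{pre}(j,k)=\alpha$ and $\operatorname{suf}(i,j')=u+\beta$.

- If $j\ne j'$, then (10) gains the term $2\alpha$ for $\ell_j$ and the term $2\beta$ for $\ell_{j'}$.
- If $j=j'$ and $kj$ occurs, then it gains $2\alpha$ for $\ell_k$ and $2\beta$ for $\ell_j$.
- If $j=j'$ and $kj$ does not occur, then every $j$ is preceded by $i$. So $ijk$ occurs, and (10) gains both terms for $\ell_j$.

In each case, summing over the three circuits gives (11).

By (b) and (11), $\Sigma\ge\frac38(h+2\Sigma)$. Hence $\Sigma\ge\frac32h$.

Finally, the word does not have period 3, so it contains a factor $iji$. The restrictions on squares force the context $kijik$, where $k$ is the third circuit. So $k$ has a gap of length
$$\Sigma+\ell_i\ge\tfrac32h+\tfrac38h=\tfrac{15}8h>\tfrac{11}6h .$$
This contradicts (a). Case (I) is impossible.

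## 6. Case (II) is impossible

Now $G_n$ is a strong eight, with $E=a+b$. Name the loops so that $a\ge b$.

If $A^k$ occurs, apply (7) with $t=(k-1)a$ and $q=a$. Since $\theta\ge1$, this gives $k+b/a\le c<2+\varphi$. Likewise, if $B^k$ occurs then $k+a/b<2+\varphi$.

Since $BB$ occurs, we get $a<\varphi b$. Hence $3+b/a>2+\varphi$, and **neither $AAA$ nor $BBB$ occurs**.

### 6.1. The shape of the derived word

**Lemma 6.** *Every $B$-run of $y$ has length 2, the word $BABBAB$ does not occur, and $a>b$.*

*Proof.* Within this proof, scale the weights so that $a+b=1$. Then $b\le\frac12\le a<1/\varphi$. By (D2) and (4), we have $r(XvY)\le c(1+\|v\|)$. For those of the following words that occur, this gives
$$r(AA),\,r(BB)<4,\qquad r(ABA)<\tfrac{11}2,\qquad r(BAB)<6,$$
$$r(AABB),\ r(BBAA),\ r(ABAB),\ r(BABA)<8 .$$

Cut $y$ in the middle of every $AA$ and every $BB$. The resulting *blocks* are alternating words. Each has at least two letters, and so has weight at least 1. Each block begins with the last letter of the previous block. Call a block *long* if it has at least three letters.

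*Step 1: blocks have at most four letters, and no two long blocks are adjacent.*

Any stretch of blocks joined only by $BB$-cuts has weight at most $r(AA)<4$. The same holds with the letters exchanged.

A block of odd length at least 5, with both its neighbours, would violate this. So would a block of even length at least 6, with one neighbour.

Suppose two long blocks meet, say at a $BB$-cut. Each of them either has weight at least 2, or is $BAB$ and is joined to a further block by a $BB$-cut. This again gives a stretch of weight at least 4.

*Step 2: no block has four letters.*

Our bounds are invariant under reversal, so it suffices to exclude the block $ABAB$. Suppose it occurs. Both its neighbours are $BA$.

Every other long block has $AB$ as a neighbour. So if $AB$ were never a block, $y$ would have period $ABAB\cdot BA$. Hence $AB$ is a block. Its occurrences as a block correspond to those of the factor $AABB$.

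Let $W$ extend from the start of a block $ABAB$ to the start of the next one. It begins with $ABAB\cdot BA$, ends with a block $BA$, and has weight less than 8.

If $W=ABAB\cdot BA$, then $BA\cdot ABAB\cdot BA\cdot ABAB\cdot BA$ occurs. This stretch has weight 7 and contains no block $AB$. So $r(AABB)\ge8$, which is false.

Thus $W$ contains two blocks $BA$. It also contains a block $AB$, because its third block is either $AB$, or $ABA$ followed by $AB$. These three blocks and the initial $ABAB$ have total weight 5.

Suppose $W$ contains a further block. Then $\|W\|\ge6$, so both factors $ABA$ and $BAB$ must occur in $W$ outside its first block. Hence $W$ contains either the two blocks $ABA$ and $BAB$, or a block $BABA$ with two neighbours $AB$. In both cases $\|W\|\ge8$, which is false.

So $W$ is always $ABAB\cdot BA\cdot AB\cdot BA$. Then $y$ is periodic, a contradiction.

*Step 3: conclusion.*

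The blocks $AB$ and $BA$ now alternate, with an optional $BAB$ inserted after each $AB$, and an optional $ABA$ inserted after each $BA$.

Suppose $ABA$ occurs. It must then be inserted every time, since an omission gives $r(ABA)\ge5+a\ge\frac{11}2$. It follows that $BAB$ is inserted always or never, since otherwise $r(BAB)\ge2(3+a)>6$. So $y$ is periodic, a contradiction.

Hence $ABA$ does not occur, and all $B$-runs have length 2. The word $BABBAB$ does not occur, by Step 1.

Since $y$ is not periodic, $BAB$ is sometimes inserted and sometimes omitted. Therefore $5+b\le r(BAB)\le c(1+a)$. For $a=b=\frac12$ this would give $c\ge11/3$, so $a>b$. ∎

### 6.2. The evolution is forced from here on

Return to integer lengths. By Lemma 6, Lemma 2 applies with $i=1$ and $j=2$. It gives an eight of order $n_0=n+a$, with loops $A_0=ABB$ and $B_0=A$. Their lengths are $a_0=a+2b$ and $b_0=a$. Put
$$D=a_0+b_0-n_0-2=(a+b-n-2)+b\ge b .$$

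Suppose we have reached an eight of order $n_k$ with loops $A_k,B_k$, and that $B_kB_k$ does not occur in its derived word. Lemma 2 with $i=j=1$ then gives the next eight, with
$$n_{k+1}=n_k+a_k,\qquad A_{k+1}=A_kB_k,\qquad B_{k+1}=A_k,$$
and it shows that $s=1$ on $[n_k,n_{k+1}]$. At every stage reached in this way,
$$n_k+2=a_k+b_k-D,\qquad p(m)=m+1+D\quad\text{for }n_0\le m\le n_k+1 .$$
Since $a<\varphi b$, we also have
$$|\varphi b_k-a_k|=\varphi^{-k}\,|a/\varphi-2b|<2b\le2D.\tag{12}$$

We show that $B_kB_k$ never occurs. For $k=0$ it would give $AAA$ in $y$, since the next piece also begins with $A$. For $k=1$ it would similarly give $(ABB)^3$, which contains $BABBAB$. Both have been excluded.

Let $k\ge2$, and put $m=b_k-D$. Since $b_k\ge a_0+b_0$, we have $n_0+2\le m\le n_k+1$. Hence $p(m)=b_k+1$. An occurrence of $B_kB_k$ spells a factor of length $n_k+2b_k$ with period $b_k$. By (5) and (4),
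$$n_k+2b_k+2\le(c+1)m .$$
Substituting for $n_k$ and $m$ gives
$$a_k+2b_k\le c(b_k-D)\le(2+\varphi)(b_k-D).$$
Thus $(2+\varphi)D\le\varphi b_k-a_k$, which contradicts (12).

The process therefore continues forever, and $s(m)=1$ for all $m\ge n_0$. This contradicts the assumption that $x$ is not quasi-Sturmian.

Both cases of Lemma 5 are impossible. Together with Lemma 3, this proves Theorem A, apart from optimality.

## 7. The constant $3+\varphi$ is optimal

For $j=1,2$, let $f_j$ be the morphism $A\mapsto A^jB^j$, $B\mapsto A$. For $k\ge0$, put $j_k=2$ if $k$ is a square, and $j_k=1$ otherwise. Define
$$y_k=\lim_{N\to\infty}f_{j_k}f_{j_{k+1}}\cdots f_{j_N}(A),\qquad x=y_0 .$$
The image of each letter begins with $A$, so every $y_k$ is uniformly recurrent. In $y_k$, the $B$-runs have length $j_k$, and the $A$-runs have length $j_k$ or $j_k+j_{k+1}$.

The word $y_{k+1}$ is recovered from $y_k$ by cutting at the start of each occurrence of $A^{j_k}$. If $y_k$ were periodic, then $y_{k+1}$ would have a strictly smaller period. By infinite descent, no $y_k$ is periodic.

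The graph $G_0$ of $x$ is an eight with $a_0=b_0=1$. Put $n_0=0$. Repeated use of Lemma 2 with $i=j=j_k$ gives eights $G_{n_k}$ with derived words $y_k$, where
$$n_{k+1}=n_k+j_ka_k,\qquad a_{k+1}=j_k(a_k+b_k),\qquad b_{k+1}=a_k .$$
The numbers $D_k=p(n_k+1)-n_k-2=a_k+b_k-n_k-2$ satisfy
$$D_{k+1}=D_k+(j_k-1)b_k .$$
They are unbounded, so $x$ is not quasi-Sturmian.

Call $k$ *late* if one of $j_k,j_{k+1},j_{k+2}$ equals 2. Late indices are preceded by longer and longer stretches with $j=1$. Hence, along late indices,
$$a_k/b_k\to\varphi,\qquad D_k=o(b_k).$$
Just after a step with $j=2$, the ratio $D_k/(a_k+b_k)$ tends to $1/(3\varphi+2)<1/6$. It decreases at each step with $j=1$. So it is below $1/6$ for all large $k$.

Let $w$ be a long factor of $x$. Choose $k$ with $n_k+2\le|w|\le n_{k+1}+1$, and let $v$ be the factor of $y_k$ given by (D1). Then $|w|\ge a_k+b_k-D_k$. The interior of $v$, obtained by deleting its first and last letters, has weight at most $|w|-n_k-2<j_ka_k$.

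*Case $j_k=1$.* The interior of $v$ contains no $A$, so $v$ is a factor of $ABA$ or of $AA$. The first of these occurs at the image of every $A$ of $y_{k+1}$, and the second at the image of every $B$. Runs in $y_{k+1}$ have length at most $\kappa=j_{k+1}+j_{k+2}$, and $\kappa\in\{2,3\}$ for large $k$. Therefore
$$\frac{r(w)}{|w|}\le\frac{b_{k+1}+\kappa a_{k+1}}{a_k+b_k-D_k}=\frac{a_k+\kappa(a_k+b_k)}{a_k+b_k-D_k}.$$
If $\kappa=2$, this is at most $18/5<2+\varphi$. If $\kappa=3$, then $k$ is late, and the bound tends to $3+1/\varphi=2+\varphi$.

*Case $j_k=2$.* Here $k$ is late and $j_{k+1}=j_{k+2}=1$. The interior of $v$ contains at most one $A$. So either $v$ is a factor of $AABBAA$, or $v=AAA$.

The word $AABBAA$ occurs at the image of every $A$ of $y_{k+1}$, so in the first case $r(w)\le3a_k+2b_k$. The word $AAA$ occurs at the image of every $B$, so in the second case $r(w)\le5a_k+4b_k$, while $|w|\ge2a_k+b_k-D_k$. The resulting bounds for $r(w)/|w|$ tend to
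$$\frac{3\varphi+2}{\varphi+1}<3\qquad\text{and}\qquad\frac{5\varphi+4}{2\varphi+1}<3 .$$

By (3), $\rho(x)\le3+\varphi$. Since $x$ is not quasi-Sturmian, the part of Theorem A already proved gives equality. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem C

Let $x$ be a point of the subshift, and suppose $\mathcal B<c<7/3$. Then $\mu(v)\ge1/(c|v|)$ for all long factors $v$. It suffices to prove that $x$ is quasi-Sturmian. Indeed, Lemma 3 then shows that $\mathcal B$ is a Lagrange constant below $\sqrt8$, so it equals $\sqrt5$.

Suppose $x$ is not quasi-Sturmian. Proposition 4 gives $\sigma<2$, so $s(n)=1$ infinitely often. By Lemma 1, there are strong eights of arbitrarily large order.

Consider any strong eight of large order. For a word $v$ on $\{A,B\}$, let $\nu(v)$ be $c(a+b)$ times the measure of the word it spells. Then scale the weights so that $a+b=1$. By (D2), for every factor $XvY$ of the derived word,
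$$\nu(XvY)\ge\frac1{1+\|v\|}.\tag{13}$$
The measures of the edges sum to 1, so
$$c=a\nu(A)+b\nu(B)=\nu(AB)+a\nu(AA)+b\nu(BB).\tag{14}$$

**Claim.** *If the $A$-runs do not all have the same length, then $c\ge2+b\,\nu(BB)\ge2+b$.*

To prove this, let $i$ be the least length of an $A$-run. We must show that
$$M:=\nu(AB)+a\nu(AA)=\sum_{k\ge i}\bigl(1+(k-1)a\bigr)\nu(BA^kB)$$
is at least 2.

If $A^{i+2}$ does not occur, then $\nu(BA^{i+1}B)=\nu(A^{i+1})$. By (13),
$$M\ge\frac{1+(i-1)a}{1+ia}+\frac{1+ia}{1+(i-1)a}\ge2 .$$
If $A^{i+2}$ occurs, write
$$M=\bigl(1+(i-1)a\bigr)\nu(BA^iB)+(1+ia)\,\nu(A^{i+1}B)+a\,\nu(A^{i+2}).$$
Each of the three values of $\nu$ is at least $1/(1+ia)$, so again $M\ge2$. This proves the claim.

The derived word is not periodic, so we may name the loops so that the $A$-runs do not all have the same length. The claim gives $b<1/3$, and hence $a>2/3$. By the claim with the letters exchanged, all $B$-runs have a common length $j\ge2$. Then $\nu(BB)=(j-1)\nu(AB)\ge j-1$, and the claim gives
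$$(j-1)b<\tfrac13,\qquad jb<\tfrac23<a .$$

There are three cases.

1. **$BAB$ does not occur.** Then $AAA$ occurs, and $\nu(AA)=\nu(AB)+\nu(AAA)\ge1+1/(1+a)$. By (14), $c\ge2+a/(1+a)>7/3$.

2. **$BAB$ occurs and $AAA$ does not.** Then $\nu(AB)=\nu(AA)+\nu(BAB)\ge3/2$. By (14), $c\ge5/2$.

3. **Both occur.** Lemma 2 with $i=1$ gives an eight of larger order with loops $AB^j$ and $A$. It is strong: $BAB$ gives two consecutive loops of the first kind, and $AAA$ gives two of the second. The claim applies to at least one of its two letters, so
$$c\ge2+\frac{a}{2a+jb}>\frac73 .$$

Each case contradicts $c<7/3$. This proves Theorem C. ∎
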